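# Exact Peregrine rogue waves of the forced and damped nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onorato and Proment obtained approximate rogue waves of the forced/damped nonlinear Schrödinger (NLS) equation under the assumption $|\Gamma t|\ll1$, where $\Gamma$ is the growth or damping rate. We remove this assumption for the Peregrine breather. For every small $\Gamma$ we construct an exact solution on the half-line $2\Gamma t\le1-\delta$, with $\delta>0$ arbitrary and fixed, on which the accumulated gain or loss is unbounded. Relative to its background, the solution differs from an explicit breather by $O(|\Gamma|\log(1/|\Gamma|))$, uniformly in space and time. The background is a plane wave with a particular chirp, and we show that no other chirp allows this accuracy.

## 1. Introduction

A uniform train of deep water waves is unstable to long modulations [1, 2]. In the NLS description, the simplest rogue wave associated with this instability is the Peregrine breather [3], which is localized in space and time and triples the background amplitude. Wind and viscosity alter the instability [4, 5]. They are commonly modelled by
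$$
iA_t-\alpha A_{xx}-\beta|A|^2A=i\Gamma A,\qquad \alpha,\beta>0, \tag{1}
$$
with $\Gamma>0$ for net forcing and $\Gamma<0$ for net damping.

Onorato and Proment [6] replaced $e^{2\Gamma t}$ by $1/(1-2\Gamma t)$ and then mapped (1) to the integrable NLS by a lens transformation. This gives approximate breathers for $|\Gamma t|\ll1$, without an error estimate. Other forcing regimes were studied in [7, 8]. For periodic waves, Coppini, Grinevich and Santini [9] showed by finite-gap perturbation theory that a small gain or loss has an order-one effect on the recurrence of breathers.

The persistence of rogue waves without integrability has also been studied directly. Hennig et al. [10] proved closeness estimates between integrable and non-integrable NLS equations, for small data and finite times. Ward, Kevrekidis and Whitaker [11] continued the Peregrine breather numerically into non-integrable models by treating time as a second space variable.

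To our knowledge, it has not been shown that an actual solution of (1) follows the breather of [6] over the forcing time $1/|\Gamma|$. The obstacle is that the Peregrine breather is exponentially unstable [12]. A Gronwall estimate therefore reaches only times of order $\log(1/|\Gamma|)$.

Here we construct such a solution and follow it to infinite time in one direction. Section 2 reduces (1) without approximation, Section 3 states the results, and Section 4 proves them. As in [11], we solve a boundary value problem in time. The scheme, nondegeneracy followed by a Lyapunov–Schmidt reduction, is that of Floer and Weinstein [13]; Liu and Wei [14] proved a related nondegeneracy theorem for the KP-I lump.

## 2. Reduction of the forced/damped NLS to an NLS with slowly varying nonlinearity

Fix a reference amplitude $a_0$. Rename $\bar A/a_0$, $a_0\sqrt{\beta/(2\alpha)}\,x$, $\beta a_0^2t/2$ and $2\Gamma/(\beta a_0^2)$ as $A,x,t,\Gamma$. The product $\Gamma t$ is unchanged, and (1) becomes
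$$
iA_t+A_{xx}+2|A|^2A=i\Gamma A. \tag{2}
$$
For real $\sigma$ put $p(t)=1/(1-2\sigma\Gamma t)$. Where $p>0$, equation (2) has the chirped plane wave solution
$$
A_\sigma=\sqrt p\,\exp\Big(\Gamma t-\tfrac i2\sigma\Gamma p x^2+i\vartheta(t)\Big),\qquad
\vartheta(t)=2\int_0^te^{2\Gamma t'}p(t')\,dt' .
$$
The lens transformation $A=A_\sigma\,u(\chi,\tau)$, with $\chi=px$ and $\tau=pt$, turns (2) exactly into
$$
iu_\tau+u_{\chi\chi}+2g(\varepsilon\tau)(|u|^2-1)u=0, \tag{3}
$$
where
$$
\varepsilon=2\Gamma,\qquad g(s)=\frac1{1+\sigma s}\exp\frac{s}{1+\sigma s}. \tag{4}
$$
The approximation of [6] consists of taking $\sigma=1$ and replacing $g$ by $1$. Equation (3) then has the Peregrine solution
$$
P(\chi,\tau)=1-\frac{4(1+4i\tau)}{F},\qquad F=1+4\chi^2+16\tau^2 .
$$

We keep the true $g$, which is far from $1$ and tends to $0$ as $\Gamma t\to-\infty$. What matters is that for $\sigma=1$ it has a single maximum, at $s=0$. We consider any smooth $g$ on a compact interval $J$, with $0$ in its interior, such that
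$$
g\ge0,\qquad g(0)=1,\qquad -sg'(s)\ge c_0s^2g(s)\quad\text{for some }c_0>0. \tag{H}
$$
In particular $g'(0)=0>g''(0)$.

For $\sigma=1$ we have $g'=-sg/(1+s)^2$, so (H) holds on $J=[-1,(1-\delta)/\delta]$. Since $s=2\Gamma t/(1-2\Gamma t)$, this interval covers the whole half-line $2\Gamma t\le1-\delta$.

## 3. Rogue wave solutions

*The Peregrine solution for constant forcing or damping.* Our main result is the following.

**Theorem 1.** *Let $0<\delta<1$ and $\sigma=1$. There are $\Gamma_0,C>0$ such that, for $0<|\Gamma|\le\Gamma_0$, equation (2) has a smooth solution $A$ on $\{x\in\mathbb R,\ 2\Gamma t\le1-\delta\}$ with $A/A_1\to1$ as $|x|\to\infty$. Throughout this region,*
$$
\Big|\frac{A}{A_1}-P(px,pt)\Big|\le C|\Gamma|\log\frac1{|\Gamma|},\qquad
\Big|\frac{|A|}{|A_1|}-|P(px,pt-\mu)|\Big|\le C\Gamma^2\log\frac1{|\Gamma|},
$$
*where $\mu$ is a constant with $|\mu|\le C|\Gamma|\log(1/|\Gamma|)$.*

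The peak amplification is thus $3+O(\Gamma^2\log(1/|\Gamma|))$. With damping the solution exists for all future times, and with forcing for all past times. At $2\Gamma t=1$ the background itself is singular.

The breather of [6] is, up to sign, $A_1P$ with $\vartheta$ replaced by $2\tau$. Its modulus is therefore valid on the whole half-line. Its phase needs the correction above, because $2\tau-\vartheta\approx\frac43\Gamma^2\tau^3$ reaches order one at $|t|\sim|\Gamma|^{-2/3}$.

The symmetry $(A,t,\Gamma)\mapsto(\bar A,-t,-\Gamma)$ lets us assume $\Gamma>0$. Theorem 1 is then a special case of the next statement.

**Theorem 2.** *Assume (H). For all small $\varepsilon>0$, equation (3) has a smooth solution for $\chi\in\mathbb R$, $\varepsilon\tau\in J$, of the form*
$$
u=e^{i\theta}\big(P(\chi,\tau-\mu)+r\big),
$$
*with $\theta$ real and $\mu$ constant. The functions $\theta$ and $r$ tend to $0$ as $|\chi|\to\infty$, and*
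$$
|\mu|+\sup|\theta|\le C\varepsilon\log(1/\varepsilon),\qquad \sup|r|\le C\varepsilon^2\log(1/\varepsilon).
$$

*A dying wind.* Theorem 2 also covers a variable rate $\Gamma(t)=\varepsilon\eta(\varepsilon t)$, where $\eta$ is smooth, $\eta'(0)<0$, and $s\eta(s)<0$ for $s\ne0$. Put $g=\exp(2\int_0^s\eta)$ and $A=\sqrt g\,\exp(2i\int_0^tg(\varepsilon t')dt')\,u(x,t)$. Then (2) becomes (3), and (H) holds on compact intervals. So an exact Peregrine wave rises from an unchirped background at the moment when wind and dissipation balance.

*Selection of the chirp.* For constant $\Gamma$, the value $\sigma=1$ is forced by the equation.

**Proposition 3.** *Fix $\sigma\ne1$, for instance the unchirped case $\sigma=0$. There is $c_1>0$ such that, for small $\varepsilon>0$, every classical solution of (3)–(4) with $u,u_\chi$ bounded on the strip $|\tau|\le\varepsilon^{-1/2}$ satisfies, on that strip,*
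$$
\sup|u-P|\ge c_1\big(\varepsilon/\log(1/\varepsilon)\big)^{1/2}.
$$

## 4. Construction of the solutions

From now on we write $(x,t)$ for $(\chi,\tau)$, and set $I=J/\varepsilon$, $g=g(\varepsilon t)$ and $\langle t\rangle=(1+t^2)^{1/2}$. The Fourier transform is defined by $h=\int\hat he^{ikx}dk$, and $\kappa=|k|$. Constants implied by $\lesssim$ are independent of $\varepsilon$ and of $\mu\in[-1,1]$.

We write $c\in\mathcal S^m$ if $c(\cdot,t)$ extends holomorphically to $|\operatorname{Im}x|\le\langle t\rangle/8$, with $|c|\lesssim(|x|+\langle t\rangle)^{-m}$ there. Shifting the contour, and using Plancherel's theorem when $m=1$, gives
$$
|\hat c|\lesssim\langle t\rangle^{1-m}e^{-\langle t\rangle\kappa/8}\quad(m\ge2),\qquad
\int e^{\kappa/32}|\hat c|\,dk\lesssim\langle t\rangle^{-1}\quad(m=1). \tag{5}
$$

### 4.1. The ansatz and the solvability condition

The tail of $P$ decays only like $1/t$, but to leading order it is a pure phase. We remove it by setting
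$$
\Phi=-\frac{16t}{L^2+4x^2+16t^2},\qquad Q=e^{-i\Phi}P,
$$
with a large constant $L$ fixed below. Then $\Phi\in\mathcal S^1$, while $Q-1,\ Q_x,\ \Phi_x,\ \Phi_{xx},\ \Phi_t\in\mathcal S^2$. In what follows $P,F,\Phi,Q$ are evaluated at $(x,t-\mu)$.

We seek $u=e^{i(\Phi+\theta)}(Q+w)$, where $W=(w,\theta)$ is even in $x$ and $\theta$ is real. The left side of (3), divided by $e^{i(\Phi+\theta)}$, is
$$
\mathcal E(W)=\mathcal L_0(w+i\theta)+\mathcal VW+fQ+N(W),
$$
where
$$
\begin{aligned}
\mathcal L_0v&=iv_t+v_{xx}+4g\operatorname{Re}v,\qquad f=2(g-1)(|P|^2-1),\\
\mathcal VW&=2i\Phi_xw_x+\big[i\Phi_{xx}-\Phi_x^2-\Phi_t+4g(|Q|^2-1)\big]w+2g(Q^2-1)\bar w\\
&\quad+(2iQ_x-2\Phi_xQ)\theta_x+(Q-1)(i\theta_{xx}-\theta_t),\\
N(W)&=2i\theta_xw_x+(i\theta_{xx}-2\Phi_x\theta_x-\theta_t)w-\theta_x^2(Q+w)\\
&\quad+2g\big(\bar Qw^2+2Q|w|^2+|w|^2w\big).
\end{aligned}
$$
Only derivatives of $\theta$ occur, and all coefficients of $\mathcal V$ lie in $\mathcal S^2$.

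The linearization of the integrable equation about $P$ is $\mathcal L=i\partial_t+\partial_x^2+\mathcal M$, where $\mathcal Mv=2(2|P|^2-1)v+2P^2\bar v$. With $\varphi=e^{i\Phi}w+i\theta P$ we have
$$
e^{i\Phi}\big[\mathcal L_0(w+i\theta)+\mathcal VW\big]=\mathcal L\varphi+(g-1)\mathcal M(e^{i\Phi}w). \tag{6}
$$
The symmetries of the NLS give four solutions of $\mathcal L\psi=0$:
$$
iP,\qquad P_x,\qquad P_t,\qquad \Lambda=(1+4i(t-\mu))P+xP_x+2(t-\mu)P_t .
$$
For any solution of $\mathcal L\psi=0$,
$$
\operatorname{Re}(\bar\psi\mathcal L\varphi)=\partial_t\operatorname{Im}(\bar\varphi\psi)+\partial_x\operatorname{Re}(\bar\psi\varphi_x-\bar\psi_x\varphi). \tag{7}
$$
Take $\psi=P_t\in\mathcal S^2$. Since $|P|^2-1=\partial_x^2\log F$, one integration by parts in the term containing $\theta$ gives
$$
\Big|\int_{t_1}^{t_2}\!\!\int\operatorname{Re}(\bar P_t\mathcal L\varphi)\,dx\,dt\Big|
\lesssim(\|w\|_\infty+\|\theta_x\|_\infty)\big(\langle t_1\rangle^{-1}+\langle t_2\rangle^{-1}\big). \tag{8}
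$$
We also need two further facts. The operator $\mathcal M$ is symmetric for the pairing $\operatorname{Re}(\bar\psi v)$, and
$$
\mathcal MP_t=2(|P|^2-1)P_t+2P\,\partial_t|P|^2\in\mathcal S^3 .
$$
Moreover,
$$
\int\operatorname{Re}(\bar P_tfP)\,dx=\tfrac12(g-1)M'(t-\mu),\qquad
M(t)=\frac{8\pi}{(1+16t^2)^{3/2}}, \tag{9}
$$
because $\int(|P|^2-1)^2dx=M(t-\mu)$. Note that $\int_{\mathbb R}M\,dt=4\pi$.

*Proof of Proposition 3.* Take $\mu=0$ and $v=u-P$. We may assume $d=\sup|v|\le1$. Then
$$
\mathcal Lv+(g-1)\mathcal Mv+fP=O(d^2).
$$
Pair this with $P_t$ over $|t|\le\varepsilon^{-1/2}$. By (9), the term $fP$ contributes $-2\pi\varepsilon g'(0)+O(\varepsilon^2)$, and $g'(0)=1-\sigma\ne0$. By (8) and the bound on $\mathcal MP_t$, the other terms contribute
$$
O\big(d\sqrt\varepsilon+(d\varepsilon+d^2)\log(1/\varepsilon)\big).
$$
Hence $d^2\log(1/\varepsilon)\gtrsim\varepsilon$. ∎

### 4.2. The slowly varying background

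Assume (H) from now on. For $v$ and $h$ even in $x$, put
$$
a=\widehat{\operatorname{Re}v},\qquad b=\frac{\kappa}{\langle\kappa\rangle}\widehat{\operatorname{Im}v},\qquad
\lambda=\kappa\langle\kappa\rangle,\qquad q(t)=\frac{4g-\kappa^2}{1+\kappa^2}.
$$
Then $\mathcal L_0v=h$ becomes the real system
$$
a'=\lambda b+\widehat{\operatorname{Im}h},\qquad b'=\lambda qa-\frac{\kappa}{\langle\kappa\rangle}\widehat{\operatorname{Re}h}. \tag{10}
$$
A mode is unstable while $q>0$, and it may enter and leave the instability band as $g$ varies. Define
$$
\omega(t)=\max(|q(t)|,\varepsilon)^{1/2},\qquad
\Omega(\kappa,t)=\min\big\{1+\kappa/\varepsilon,\ \omega(t)^{-1}+\omega(0)^{-1}\big\}.
$$
Since $|q|\le4$, we have $1\lesssim\Omega\lesssim\varepsilon^{-1/2}$.

**Lemma 4.** *System (10) has a Green's matrix on $I$ with $|G(t,t')|\lesssim\Omega(\kappa,t')$ for all $t,t'$ and $\kappa$. For $\kappa\ge2$ it vanishes when $t<t'$. For $\kappa\le\varepsilon$ it vanishes at $t=0$.*

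*Proof.* We first show that
$$
\lambda\sqrt\varepsilon\ \big|\{t\in I:|q|\le\varepsilon\}\big|\lesssim1. \tag{11}
$$
The set is empty for $\kappa\ge3$, and (11) is obvious for $\kappa^2\le20\varepsilon$. In the remaining range, $\log g$ varies by $O(\varepsilon/\kappa^2)$ on the set. Since $|(\log g)'|\ge c_0|s|$, its length in $s=\varepsilon t$ is $O(\sqrt\varepsilon/\kappa)$, which gives (11).

Consider a homogeneous solution $U=(a,b)$ on an interval where $q\le\varepsilon$. There $\omega$ is nondecreasing in $|t|$, and $e=\omega^2a^2+b^2$ satisfies
$$
e'=(\omega^2)'a^2+2\lambda(\omega^2+q)ab .
$$
The last term vanishes where $q\le-\varepsilon$, and elsewhere it is at most $2\lambda\sqrt\varepsilon\,e$ in modulus. By (11), up to a bounded factor, $e$ does not increase as $t$ moves towards $0$, and $e/\omega^2$ does not increase as $t$ moves away from $0$. Also $e\lesssim|U|^2\lesssim e/\omega^2$.

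Three cases follow at once.

- If $\kappa\ge2$, solve forward from the left end of $I$. Then $|G|\lesssim1/\omega(0)$.
- If $\kappa<2$ and $q(0)\le\varepsilon$, solve outward from zero data at $t=0$. Then $|G|\lesssim1/\omega(t')$.
- If $\kappa\le\varepsilon$, again solve from zero data at $t=0$. Then $|G|\lesssim1$, because $\lambda|I|\lesssim1$.

In the remaining case let $[t_1,t_2]=\{q\ge\varepsilon\}$. On this interval impose $b=\sqrt\varepsilon\,a$ at $t_1$ and $b=-\sqrt\varepsilon\,a$ at $t_2$. Outside it, continue by solving outward.

Let $(a_1,b_1)$ and $(a_2,-b_2)$ be positive-$a$ homogeneous solutions satisfying the first and second condition respectively. On $[t_1,t_2]$, $a_1,b_1$ are positive and increasing, while $a_2,b_2$ are positive and decreasing. The ratios $m_j=b_j/a_j$ satisfy
$$
m_1'=\lambda(q-m_1^2),\qquad m_2'=-\lambda(q-m_2^2),\qquad \sqrt\varepsilon\le m_j\le2 .
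$$
The Wronskian is $a_1a_2(m_1+m_2)$. By the monotonicity just noted, for $t,t'\in[t_1,t_2]$,
$$
|G(t,t')|\lesssim\frac1{m_1(t')+m_2(t')}. \tag{12}
$$
This bound persists for all $t\in I$, since $e/\omega^2=2a^2$ at any endpoint $t_j$ interior to $I$. For $t'\notin[t_1,t_2]$, the outward estimate gives $|G|\lesssim1/\omega(t')$.

We claim that $m_j(0)\gtrsim\sqrt{q(0)}$. This is clear if $q(0)\le2\varepsilon$. Otherwise $q\ge q(0)/2$ on an interval $[-\ell,\ell]$ with $\ell\gtrsim\sqrt{q(0)}/\varepsilon$. Comparison for the Riccati equation gives
$$
m_j(0)\ge\sqrt{q(0)/2}\,\tanh\big(\lambda\ell\sqrt{q(0)/2}\big).
$$
The argument of $\tanh$ is $\gtrsim\lambda q(0)/\varepsilon\gtrsim1$, because $\kappa>\varepsilon$ and $q(0)>2\varepsilon$. This proves the claim.

For $t'\in[0,t_2]$, the monotonicity of $q$ now gives $m_1(t')\ge\min(m_1(0),\sqrt{q(t')})\gtrsim\omega(t')$. The same holds for $m_2$ when $t'\in[t_1,0]$. Thus (12) is $\lesssim1/\omega(t')$.

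It remains to prove the bound $1+\kappa/\varepsilon$. For $\kappa\ge\sqrt\varepsilon$ it follows from $\omega\ge\sqrt\varepsilon$, so let $\varepsilon<\kappa<\sqrt\varepsilon$. For $t'\in[0,t_2]$, use (12), $m_1(0)\gtrsim1$ and $(1/m_1)'\le\lambda$; the case $t'\in[t_1,0]$ is symmetric. Outside $[t_1,t_2]$ we have $|q|\le\varepsilon$. There $|b(t)|\lesssim|U(t')|$, and hence $|a(t)|\lesssim(1+\lambda|I|)|U(t')|$. ∎

Where $g\ge1/2$, we have
$$
\Omega\lesssim1+|\kappa-2\sqrt g|^{-1/2}+|\kappa-2|^{-1/2}.
$$
Elsewhere $\langle t\rangle\gtrsim1/\varepsilon$, so $\Omega\lesssim\min(\langle t\rangle^{1/2},1+\langle t\rangle\kappa)$. Therefore, for all $t\in I$ and $k'\in\mathbb R$,
$$
\int\Omega\,e^{-\langle t\rangle|k-k'|/16}dk\lesssim\langle t\rangle^{-1/2},\qquad
\int\Omega\,e^{-\langle t\rangle\kappa/16}dk\lesssim\langle t\rangle^{-1}. \tag{13}
$$

*Function spaces.* To recover the derivative lost in $\Phi_xw_x$ and $\theta_xw_x$, we use the standard device of a decreasing radius of analyticity. Put
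$$
\gamma(t)=\langle t\rangle^{-3/2}+\varepsilon,\qquad
\rho(t)=\frac1{32}\Big(1+\frac{\int_t^{\max I}\gamma}{\int_I\gamma}\Big).
$$
Then $1/32\le\rho\le1/16$ and $-\rho'\gtrsim\gamma$. Functions whose transforms are continuous in $t$ form a Banach algebra $X$ under the norm
$$
\|h\|_X=\int\sup_{t\in I}e^{\rho(t)\kappa}|\hat h(k,t)|\,dk .
$$
By (5), $\|c/\gamma\|_X\lesssim1$ for $c\in\mathcal S^2$.

Let $k_0\in(0,1]$ be a small constant, fixed below. Let $\mathcal X$ be the space of even pairs $W=(w,\theta)$, with $\theta$ real and $\hat\theta$ supported in $\kappa\le k_0$, with norm
$$
\|W\|=\|w\|_X+\|\theta_x\|_X+\|\theta_t\|_X+\varepsilon\|\theta\|_X .
$$

Given an even $h$, solve $\mathcal L_0v=h$ by Lemma 4. Define $Rh=(w,\theta)$ by $w+i\theta=v$ and
$$
\hat\theta=1_{\kappa\le k_0}\Big(\widehat{\operatorname{Im}v}+\int_0^t\widehat{\operatorname{Re}h}\,dt'\Big).
$$
For $\kappa\le k_0$ this choice gives
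$$
\widehat{\operatorname{Im}w}(k,0)=0,\qquad \hat\theta_t=(4g-\kappa^2)\widehat{\operatorname{Re}w}. \tag{14}
$$
Since $\hat\theta(k,0)=0$ for $\kappa\le\varepsilon$, we also have $\varepsilon\|\theta\|_X\lesssim\|\theta_x\|_X+\|\theta_t\|_X$.

For $K\ge3$, Lemma 4 yields
$$
\|R1_{\kappa\le K}h\|\le C_K\int_{\kappa\le K}\int_I\Omega\,|\hat h|\,dt\,dk, \tag{15}
$$
$$
\|R1_{\kappa>K}h\|\le C_0\int_{\kappa>K}\frac1\kappa\sup_t\frac{e^{\rho\kappa}|\hat h|}{\gamma}\,dk . \tag{16}
$$
For (16), use that $G$ is bounded and retarded, and that $\int_{t'<t}e^{-(\rho(t')-\rho(t))\kappa}\gamma(t')\,dt'\lesssim1/\kappa$. The constant $C_0$ is independent of $K$, $L$ and $k_0$.

### 4.3. Nondegeneracy of the Peregrine breather

**Lemma 5.** *Let $\varphi=e^{i\Phi}w+i\theta P$ be an even classical solution of $\mathcal L\varphi=0$ on $\mathbb R^2$, with $\theta$ real. Suppose that $\hat w(\cdot,t)$ and $\widehat{\theta_x}(\cdot,t)$ are bounded in $L^1(e^{\kappa/32}dk)$ uniformly in $t$, that $\widehat{\theta_x}$ is supported in $\kappa\le1$, and that*
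$$
\int_{\kappa>2}|\hat w(k,t)|\,dk\to0\qquad(t\to-\infty). \tag{17}
$$
*Then $\varphi$ is a real linear combination of $iP$ and $P_t$.*

*Proof.* Translate time so that $\mu=0$. For a real solution $y$ of
$$
y_{tt}+4y_{xx}+y_{xxxx}=0, \tag{18}
$$
put $n=y_{xx}-iy_t$ and
$$
\mathcal Ty=\tfrac12n_{xx}-\frac{8x}{F}\,n_x+\frac{12+32it+4P}{F}\,y_{xx}-2P_xy_x+\tfrac12P_ty_t .
$$
We claim that $\mathcal L\mathcal Ty=0$. This is an operator form of the known squared-eigenfunction solutions [12, 15], suggested by the long-wave limit of [16]. We verify it directly.

By (18), $in_t+n_{xx}=-4y_{xx}$. Hence $\mathcal L\mathcal Ty$ is a linear combination, with coefficients independent of $y$, of the seven derivatives
$$
y_t,\quad y_x,\quad y_{xt},\quad y_{xx},\quad y_{xxt},\quad y_{xxx},\quad y_{xxxx}.
$$
Substituting seven polynomial solutions of (18) gives:

| $y$ | $\mathcal Ty$ |
|---|---|
| $t$ | $P_t/2$ |
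| $x$ | $-2P_x$ |
| $xt$ | $0$ |
| $x^2-4t^2$ | $0$ |
| $x^2t-\frac43t^3$ | $iP-P_t/8$ |
| $x^3-12xt^2$ | $-\frac32P_x$ |
| $x^4-24x^2t^2+16t^4-12t^2$ | $-4\Lambda$ |

The operator $\mathcal L$ annihilates every entry in the right column. At each point, the seven derivatives of these seven polynomials form an invertible triangular matrix. All seven coefficients therefore vanish, which proves the claim.

Write
$$
\mathcal Ty=\sum_{j=0}^2\alpha_j\partial_x^jy_t+\sum_{j=0}^3\beta_j\partial_x^jy_x .
$$
Here $\alpha_2=-i/2$, $\beta_3=1/2$, and the other coefficients lie in $\mathcal S^1$. Define
$$
Y=\sum_j(-\partial_x)^j\operatorname{Im}(\alpha_j\bar\varphi),\qquad
Z=\sum_j(-\partial_x)^j\operatorname{Im}(\beta_j\bar\varphi).
$$
For every solution of (18) whose Cauchy data have transforms in $C_c^\infty$, (7) shows that
$$
\operatorname{Im}\int\bar\varphi\,\mathcal Ty\,dx=\int(Yy_t+Zy_x)\,dx
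$$
is constant in time. Differentiating in $t$ shows that $Y_t=Z_x$ and that $Y$ solves (18).

We next prove $Y=Z=0$. We do so under the hypotheses of the lemma, but allowing $w$ to contain an additive constant.

First let $\theta=0$. By (5), $\hat Y$ and $\hat Z$ are bounded in $L^1$, and on $\kappa>2$ we have $\hat Y=\frac12\kappa^2\,\widehat{\operatorname{Re}w}+O(\langle t\rangle^{-1})$ in $L^1$. Also
$$
\hat Y_{tt}=\kappa^2(4-\kappa^2)\hat Y .
$$
On $0<\kappa<2$ the solutions are real exponentials, so boundedness for all $t$ forces $\hat Y=0$. On $\kappa>2$ they are oscillatory, so (17), averaged over time, forces $\hat Y=0$. Thus $Y=0$. Then $Z_x=0$, and $\hat Z\in L^1$ gives $Z=0$.

This applies in particular to $\varphi=iP$. Consequently, for general $\theta$, the functions $Y$ and $Z$ contain only $x$-derivatives of $\theta$. Those terms either have spectrum in $\kappa\le1$ or carry coefficients in $\mathcal S^1$. The same argument therefore gives $Y=Z=0$ in general. It also applies to $P_t$, and to $\Lambda$, for which $\theta=4t$ and $w\in1+\mathcal S^1$.

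At each fixed $t$, the equations $Y=Z=0$ form a regular linear ODE system in $x$. It has order two in $\operatorname{Re}\varphi$ and order three in $\operatorname{Im}\varphi$. An even solution is determined by $\operatorname{Re}\varphi$, $\operatorname{Im}\varphi$ and $\operatorname{Im}\varphi_{xx}$ at $x=0$.

The three even solutions $iP,P_t,\Lambda$ are independent, since their limits at infinity are $i$, $0$, $1+4it$, and $P_t\not\equiv0$. So $\varphi$ is a combination of them, and $\mathcal L\varphi=0$ makes the coefficients constant in time. The coefficient of $\Lambda$ equals
$$
\lim_{|x|\to\infty}\operatorname{Re}(\bar P\varphi)=\lim_{|x|\to\infty}\operatorname{Re}(\bar Qw)=0 .\qquad∎
$$

### 4.4. Inversion of the linearized problem

We now fix $L$, $k_0$ and $K$. Write $2i\Phi_xw_x=\partial_x(2i\Phi_xw)-2i\Phi_{xx}w$. The explicit transform of $\Phi$ gives
$$
e^{\rho\kappa}|\widehat{\Phi_x}|\le\kappa\,e^{-L\kappa/4-\langle t\rangle\kappa/16},
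$$
so $\|\Phi_x/\gamma\|_X\le CL^{-1/2}$ with $C$ absolute. By (16),
$$
\|R1_{\kappa>K}\mathcal VW\|\le(CL^{-1/2}+C_L/K)\|W\|\le\tfrac12\|W\|, \tag{19}
$$
if we choose first $L$ and then $K$ large. Next choose $k_0$ so that $k_0\|Q(\cdot,0)-1\|_{L^1}\le1$ for all $|\mu|\le1$.

By (5) and (13), for each fixed $K'$,
$$
\int_{\kappa\le K'}\Omega\,|\widehat{\mathcal VW}(k,t)|\,dk\le C_{K'}\langle t\rangle^{-3/2}\|W\|. \tag{20}
$$
Thus $R\mathcal V$ is bounded uniformly in $\varepsilon$.

Fix a nonzero $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$, and put $H=\zeta(t)e^{-i\Phi}P_t$. On $\mathcal X\times\mathbb R$ define
$$
\mathcal A(W,\nu)=\big(W+R\mathcal VW-\nu RH,\ \operatorname{Re}(\bar Qw)|_{x=0,\,t=2}\big).
$$

**Lemma 6.** *For small $\varepsilon$ and $|\mu|\le1$, the operator $\mathcal A$ is invertible and $\|\mathcal A^{-1}\|\lesssim1$.*

*Proof.* For fixed $\varepsilon$, the operator $R1_{\kappa\le K}\mathcal V$ is compact. Indeed, for a bounded sequence $W_n$, the transforms $\widehat{\mathcal VW_n}$ are bounded and equicontinuous in $k$, uniformly in $t$. A subsequence therefore converges weak-$*$ in $L^\infty(I)$ for every $k$. The corresponding solutions of (10) converge uniformly in $t$, and dominated convergence in $k$ applies.

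Together with (19), this shows that $\mathcal A$ is Fredholm of index zero. It suffices to prove a uniform lower bound.

Suppose instead that $\varepsilon_n\to0$, $\mu_n\to\mu$, $\|W_n\|+|\nu_n|=1$ and $\mathcal A(W_n,\nu_n)\to0$. Put $h_n=\nu_nH-\mathcal VW_n$, so that $\|W_n-Rh_n\|\to0$.

The components $w,\theta_x,\theta_t$ of $Rh_n$ have bounded $x$-derivatives of all orders. Their $t$-derivatives are bounded too, by the equation and (14). Subtract from each $\theta_n$ its value at the origin. Along a subsequence we obtain a locally uniform limit $(w,\theta,\nu)$ on $\mathbb R^2$, with convergence of all $x$-derivatives. By (6), the limit satisfies $\mathcal L\varphi=\nu\zeta P_t$. Letting $t_1\to-\infty$ and $t_2\to\infty$ in (8) gives $\nu=0$.

We check the hypotheses of Lemma 5. Split the Green's integral at $|t'|=T$.

- By (20), the part $|t'|>T$ has $L^1$ norm $O(T^{-1/2})$ on bounded sets of $k$.
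- The part $|t'|\le T$ is uniformly integrable in $k$, because $\hat h_n$ is bounded and $\Omega$ is bounded in $L^{3/2}_{\rm loc}$.
- Large $\kappa$ is controlled by the weight $e^{\kappa/32}$.

Hence the limiting transforms are $L^1$ functions with the required bounds, and (14) holds in the limit with $g=1$. Since $G$ is retarded for $\kappa\ge2$, the first and third estimates also give (17).

Lemma 5 shows that $\varphi$ is a combination of $iP$ and $P_t$. The second component of $\mathcal A$ excludes $P_t$, because $\partial_t|P|^2\ne0$ at $(0,2)$. After subtracting a constant from $\theta$, we have $w=-i\theta Q$. In particular $\theta$ is bounded.

At $t=0$ write $\operatorname{Im}w=-\theta-\theta(\operatorname{Re}Q-1)$. The first relation in (14) and the support of $\hat\theta$ give
$$
\|\theta(\cdot,0)\|_\infty\le\frac{k_0}{\pi}\|Q(\cdot,0)-1\|_{L^1}\|\theta(\cdot,0)\|_\infty ,
$$
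so $\theta(\cdot,0)=0$. Since $\operatorname{Re}w=\theta\operatorname{Im}Q$, the second relation gives $\|\theta_t(\cdot,t)\|_\infty\lesssim\|\theta(\cdot,t)\|_\infty$. By Gronwall's inequality, $\theta=w=0$.

The coefficients of $\mathcal V$ lie in $\mathcal S^2$, so $h_n(\cdot,t)\to0$ in $L^1$ for every $t$. Then (15) and (20) give $\|R1_{\kappa\le K}h_n\|\to0$. By (19), $\|W_n\|\le\frac12\|W_n\|+o(1)$. This contradicts $\|W_n\|\to1$. ∎

### 4.5. Proof of Theorem 2

Put $E=\varepsilon^2\log(1/\varepsilon)$. Since $|g-1|\lesssim\varepsilon^2t^2$, (5) gives
$$
|\hat f|\lesssim\varepsilon^2\langle t\rangle e^{-\langle t\rangle\kappa/8}.
$$
Solve $\mathcal L_0v=-f$ by Lemma 4. Define $W^0=(w^0,\theta^0)$ by $w^0+i\theta^0=v$ and $\hat\theta^0=1_{\kappa\le k_0}\widehat{\operatorname{Im}v}$.

Because $f$ is real, it enters (10) with a factor $\kappa/\langle\kappa\rangle$. By (13) and (16),
$$
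\|w^0\|_X+\|\theta^0_x\|_X\lesssim\varepsilon^2\int_I\langle t\rangle^{-1}dt\lesssim E .
$$
For $\kappa\le k_0$ we have $\hat\theta^0_t=(4g-\kappa^2)a+\hat f$, and $\sup_t|\hat f|\lesssim\varepsilon^2\min(1/\kappa,1/\varepsilon)$. The term $\varepsilon\|\theta^0\|_X$ is bounded as after (14). Hence $\|W^0\|\lesssim E$.

The remaining source $f(Q-1)$ lies in $\varepsilon^2\mathcal S^2$, so $\|R(f(Q-1))\|\lesssim\varepsilon^2$.

*The fixed point.* Write $N=N_0+\partial_x(2i\theta_xw)$. The algebra property, (15), (16) and $\Omega\lesssim\varepsilon^{-1/2}$ give, on the unit ball of $\mathcal X$,
$$
\|RN(W)-RN(\tilde W)\|\lesssim\varepsilon^{-3/2}(\|W\|+\|\tilde W\|)\,\|W-\tilde W\|.
$$
Since $\varepsilon^{-3/2}E\to0$, Lemma 6 and the contraction principle solve
$$
\mathcal A(W,\nu)=\big(W^0-R(f(Q-1))-RN(W),\ 0\big),\qquad \|W\|+|\nu|\lesssim E .
$$
All the operators and sources are norm-continuous in $\mu$, so $W$ and $\nu$ are continuous in $\mu$. Applying $(w,\theta)\mapsto\mathcal L_0(w+i\theta)$ to the first component gives
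$$
\mathcal E(W)=\nu H .
$$

*The choice of $\mu$.* Multiply this equation by $e^{i\Phi}\bar P_t$, take the real part, and integrate over $\mathbb R\times I$. We use (6) and estimate each term.

- The term $\mathcal L\varphi$ contributes $O(\varepsilon E)$, by (8).
- The term $(g-1)\mathcal M(e^{i\Phi}w)$ contributes $O\big(E\int_I\varepsilon^2t^2\langle t\rangle^{-2}dt\big)=O(\varepsilon E)$, because $\mathcal MP_t\in\mathcal S^3$.
- The term $N$ contributes $O(E^2\log(1/\varepsilon))$.

By (9) and $g'(s)=g''(0)s+O(s^2)$, the source contributes
$$
-\frac\varepsilon2\int_Ig'(\varepsilon t)M(t-\mu)\,dt+O(\varepsilon^3)=-2\pi g''(0)\varepsilon^2\mu+O(\varepsilon E).
$$
Therefore
$$
\nu\iint\zeta|P_t|^2dx\,dt=-2\pi g''(0)\,\varepsilon^2\mu+O\big(\varepsilon^3\log(1/\varepsilon)\big).
$$
Since $g''(0)<0$, the multiplier $\nu$ changes sign between $\mu=-1$ and $\mu=1$. It thus vanishes at some $\mu$, and necessarily $\mu=O(\varepsilon\log(1/\varepsilon))$.

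For this $\mu$, the function $u=e^{i\theta}(P+e^{i\Phi}w)$ solves (3) exactly. It is analytic in $x$, and the equation then makes it smooth in $t$. With $r=e^{i\Phi}w$, the bound on $W$ gives $\sup|r|\lesssim E$ and $\sup|\theta|\lesssim E/\varepsilon$. Both functions vanish as $|x|\to\infty$, by the Riemann–Lebesgue lemma. This proves Theorem 2, and hence Theorem 1. ∎

## 5. Conclusion

The Peregrine-type approximation of [6], with a corrected carrier phase, is uniformly close to an exact solution of the forced/damped NLS equation. It remains so on a half-line along which the background changes by an unbounded factor. The lens transformation succeeds because its chirp places the breather at the maximum of the effective nonlinearity. With any other chirp, a solvability condition fails at first order in $\Gamma$.

These are existence results and do not assert stability: nearby initial data remain subject to the modulational instability. We have not treated the limit $2\Gamma t\to1$ or the Akhmediev and Kuznetsov–Ma breathers of [6], and we do not claim that the logarithms are sharp. For wave tank experiments, the results suggest including the chirp $\sigma=1$ in the generated signal.
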